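# The Hinich–Vaintrob theorem by expanding commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinich and Vaintrob proved that the Hopf algebra of chord diagrams is the enveloping algebra of the universal Casimir Lie algebra. We give a short, self-contained proof, valid over any commutative ring. In index notation, expanding brackets into commutators turns the defining presentation of the enveloping algebra into the four-term presentation. The proof uses no modular operads, metric Lie algebras, Jacobi diagrams or Poincaré–Birkhoff–Witt theorem.

## 1. Introduction

### The theorem

Let $k$ be a commutative ring. A *PROP* is a $k$-linear strict symmetric monoidal category with objects $0,1,2,\dots$, whose tensor product on objects is addition.

Let $\mathcal P=\mathtt{LIE}^C$ be the PROP of Casimir Lie algebras. It is generated by a bracket $\lambda:2\to1$ and a symmetric tensor $c:0\to2$, subject to antisymmetry, the Jacobi identity and invariance:
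$$(\lambda\otimes \mathrm{id})(\mathrm{id}\otimes c)=(\mathrm{id}\otimes\lambda)(c\otimes \mathrm{id}).\tag{1}$$
The object $1$ is the *universal Casimir Lie algebra*. Its *external enveloping algebra* is
$$U^C=\Big(\bigoplus_{n\ge0}\mathcal P(0,n)\Big)\Big/\operatorname{span}\{\lambda_if-f+s_if\}.\tag{2}$$
Here $f\in\mathcal P(0,n)$ and $1\le i<n$. The map $\lambda_i$ brackets the outputs $i$ and $i+1$, and $s_i$ exchanges them.

The product of $U^C$ is $\otimes$, and the degree is the number of copies of $c$. The coproduct distributes the outputs between two tensor factors in all ways that do not cut a copy of $c$; see (7) below. Section 4 checks that these definitions agree with those of [HV].

Let $\mathcal A$ be the module spanned by chord diagrams on an oriented circle, modulo the *four-term relations*. To form such a relation, choose two chords $a,b$ and move one endpoint of $b$ to the four positions next to the endpoints of $a$. Add the four diagrams, with sign $+$ just before an endpoint of $a$ and sign $-$ just after. The product of $\mathcal A$ is connected sum. The coproduct distributes the chords between two diagrams in all possible ways.

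**Theorem.** *There is an isomorphism of graded Hopf algebras $U^C\to\mathcal A$. Its inverse cuts a chord diagram open at any point and puts a copy of $c$ on each chord.*

### Previous work

For a field of characteristic zero, this is the main theorem of Hinich and Vaintrob [HV, Theorem 7.1.1]. Their proof has three ingredients.

1. The map $U^C\to\mathcal A$ is defined using Bar-Natan's theorem that chord diagrams modulo the four-term relations are Jacobi diagrams modulo the STU relations [BN, Theorem 6].
2. Injectivity is deduced from an embedding of $U^C$ in the enveloping algebra of the universal *metric* Lie algebra. This embedding rests on an inductive construction of the modular operad generated by a cyclic operad [HV, §§3–4].
3. The coproducts are compared through primitive elements, using a categorical Poincaré–Birkhoff–Witt theorem [HV, §5].

I know of no other published proof. Powell [Po, §13] and Katada [Ka] work with the description of $\mathcal P$ by Jacobi diagrams that goes back to [HV]. Habiro and Massuyeau [HM, Theorem 5.11] prove a related theorem: their category of Jacobi diagrams in handlebodies is freely generated by a Casimir *Hopf* algebra.

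One can shorten the original proof by keeping ingredient 1 and writing down the inverse map on chord diagrams. The difficulty then lies in Bar-Natan's theorem. Its proof must show that all ways of eliminating the trivalent vertices of a graph agree. This takes an induction with a case analysis, including an exceptional configuration; see [BN] or [CDM, Chapter 5].

### What is new

The proof below removes all three ingredients, including Bar-Natan's theorem. A composite of copies of $\lambda$ and $c$ is a string of bracketed expressions, so it has a *canonical* expansion into chord diagrams. The choices in Bar-Natan's theorem arise only when one forgets the bracketing and keeps the underlying graph. We never do this, so there are no choices to compare.

What remains is to see what the invariance relation expands to. This is settled by the single identity (6). The coproducts are then compared directly, and no hypothesis on $k$ is needed. The auxiliary results of [HV] on general cyclic operads are neither used nor reproved.

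Several ingredients are classical. The notation is Penrose's abstract index notation [Pe]. Enriquez [E] describes universal operations on Lie bialgebras by free Lie algebras in a similar spirit. The fact that invariance implies the four-term relation, and the passage from the line to the circle in Step 3, go back to [BN, Ko]. We include their short proofs.

## 2. Index notation

We write the two legs of a copy of $c$ as two occurrences of one letter, as in the summation convention.

A *term* is a letter $a,b,\dots$, a variable $x_1,x_2,\dots$, or a formal bracket $[p,q]$ of two terms. An *expression of type $(m,n)$* is a string $p_1\cdots p_n$ of $n$ terms such that:

- its variables are $x_1,\dots,x_m$, each occurring once;
- each of its letters occurs exactly twice.

Expressions that differ by a renaming of letters are identified. For example, (1) reads $[x_1,a]\,a=a\,[a,x_1]$.

Let $\mathcal E(m,n)$ be the free module on the expressions of type $(m,n)$. These modules form a PROP $\mathcal E$. Composition is substitution of terms for variables. Tensor product is juxtaposition, with the variables of the second factor renumbered. In both operations the two expressions are first given disjoint sets of letters. The symmetries are the permuted strings of variables.

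The following lemma just says that index notation is legitimate.

**Lemma 1.** *$\mathcal E$ is the free PROP on a binary operation $\lambda=[x_1,x_2]$ and a symmetric tensor $c=a\,a$.*

*Proof.* Take any PROP with a binary operation $\lambda$ and a symmetric tensor $c$. To an expression with $m$ variables and $d$ distinct letters, assign the morphism
$$B\,\sigma\,(\mathrm{id}_m\otimes c^{\otimes d}).$$
Here the permutation $\sigma$ carries each input and each leg of a copy of $c$ to its position in the expression, and $B$ applies the indicated brackets. This does not depend on how we order the letters, or the two occurrences of a letter, because $c^{\otimes d}$ is invariant under permuting and flipping its factors.

The composite of two such morphisms is
$$B'\sigma'\,(B\otimes\mathrm{id})(\sigma\otimes\mathrm{id})\,(\mathrm{id}_m\otimes c^{\otimes(d+d')}).$$
Moving $\sigma'$ past $B\otimes \mathrm{id}$, by naturality of the symmetry, gives the morphism assigned to the substituted expression. In a tensor product, moving the copies of $c$ to the right of the inputs gives the morphism assigned to the juxtaposition. So the assignment is a morphism of PROPs. It is the only one preserving $\lambda$ and $c$, since the first displayed factorization also holds in $\mathcal E$. ∎

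Thus $\mathcal P$ is the quotient of $\mathcal E$ by the ideal generated by
$$[x_1,x_2]+[x_2,x_1],\qquad [[x_1,x_2],x_3]-[x_1,[x_2,x_3]]+[x_2,[x_1,x_3]],\qquad [x_1,a]\,a+a\,[x_1,a].$$
The third element is (1), rewritten using antisymmetry. The ideal is spanned by the composites $g\circ(\rho\otimes\mathrm{id})\circ h$, where $\rho$ is one of these three elements and $g,h$ are expressions. Such a composite substitutes terms into $\rho$ and places the result inside a larger expression.

Put $E=\bigoplus_n\mathcal E(0,n)$. By (2), **$U^C$ is the quotient of $E$ by the span of the following three families.**

**(K) Commutator relations.** These are the elements
$$\xi\,[p,q]\,\eta-\xi\,p\,q\,\eta+\xi\,q\,p\,\eta,$$
where $p,q$ are terms, $\xi,\eta$ are strings of terms, and $\xi\,p\,q\,\eta$ is an expression without variables.

**(L) Lie relations.** These are antisymmetry and the Jacobi identity, applied to a subterm of an expression.

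**(I) Invariance relations.** These are the elements
$$R(C,p)=C([p,a],a)+C(a,[p,a]).\tag{3}$$
Here the *context* $C(X,Y)$ is a string of terms built from letters and two placeholders $X,Y$, each placeholder occurring once. The term $p$ is built from letters. Each letter of $C$ or $p$ occurs twice in $C$ and $p$ together, and $a$ is a new letter.

Every such pair $(C,p)$ does arise from a composite $g\circ(\rho\otimes\mathrm{id})\circ h$. Take for $h$ the term $p$ followed by the list of all occurrences of letters in $C$. Take for $g$ the string $C(x_1,x_2)$ with those occurrences replaced by $x_3,x_4,\dots$.

## 3. Proof of the theorem

Call an expression without brackets or variables a *word*, and let $W\subset E$ be the span of the words. A word is the same thing as a chord diagram on an oriented line: join the two occurrences of each letter.

Let $F\subset W$ be the span of the four-term elements
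$$u\,(ba-ab)\,v\,a\,w+u\,a\,v\,(ba-ab)\,w.\tag{4}$$
Here $a\ne b$ are letters, and $u,v,w$ are strings of letters, one of which contains the other occurrence of $b$.

### Step 1. Expand the brackets

Let $e:E\to W$ be the linear map that reads every bracket as a commutator in the free associative algebra on the letters. For example,
$$e\big([[a,b],a]\,b\big)=2\,abab-baab-aabb.$$
This operation commutes with renaming letters, so $e$ is well defined. It kills (K) and is the identity on $W$.

Words span $E/(\mathrm K)$. Indeed, if an expression contains a bracket, then it contains an outermost one, and (K) rewrites it as a difference of two expressions with fewer brackets. Hence $e$ induces an isomorphism $E/(\mathrm K)\cong W$.

Commutators satisfy antisymmetry and the Jacobi identity, so $e$ also kills (L). Therefore $e$ induces an isomorphism
$$U^C\;\cong\;W\big/\operatorname{span}\{eR(C,p)\}.\tag{5}$$

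### Step 2. Invariance becomes the four-term relation

**Lemma 2.** *The elements $eR(C,p)$ span $F$.*

*Proof.* A context without brackets has the form $uXvYw$ or $uYvXw$. For such a context and a letter $b$, the element $eR(C,b)$ is exactly (4). So the span contains $F$.

We prove that $eR(C,p)\in F$ by induction on the number of brackets in $p$, for all contexts at once.

If $p$ is a letter, expanding the brackets of $C$ writes $eR(C,p)$ as a signed sum of elements (4).

Now let $p=[q,r]$. Put
$$C_q(X,Y)=C([q,X],Y)+C(X,[q,Y]),$$
define $C_r$ in the same way, and extend $R$ additively to sums of contexts. By (3),
$$R(C_q,r)=C([q,[r,a]],a)+C([r,a],[q,a])+C([q,a],[r,a])+C(a,[q,[r,a]]).$$
Subtract the same formula with $q$ and $r$ exchanged. The two middle terms cancel. For commutators we have $[q,[r,a]]-[r,[q,a]]=[[q,r],a]$, and so
$$\boxed{\,eR(C,[q,r])=eR(C_q,r)-eR(C_r,q).\,}\tag{6}$$
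On the right, a term has only been moved from $p$ into the context, so each letter still occurs twice in total. Both $q$ and $r$ have fewer brackets than $p$. By induction, the right side lies in $F$. ∎

Identity (6) is the usual computation showing that the elements of a Lie algebra which annihilate a given tensor form a subalgebra. It holds wherever the two occurrences of each letter lie.

By (5) and Lemma 2, $U^C\cong W/F$.

### Step 3. Close the line to a circle

Closing up the line maps $W$ onto the free module on circular chord diagrams. The image of $F$ is the span of the circular four-term relations: each element (4) closes up to one, and each circular relation can be cut open away from the four positions of the moving endpoint.

The kernel of the closing map is spanned by the differences $bw-wb$, where $b$ is a letter and $bw$ is a word. To prove that $W/F\cong\mathcal A$, it remains to show that these differences lie in $F$.

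Write $w=z_1\cdots z_m$ as a string of letters. Then
$$bw-wb=\sum_{i=1}^m z_1\cdots z_{i-1}\,(bz_i-z_ib)\,z_{i+1}\cdots z_m .$$
The summand with $z_i=b$ is zero. Every other letter $a$ of $w$ occurs twice, and its two summands add up to an element (4). So $bw-wb\in F$.

We have obtained an isomorphism of graded modules
$$\Phi:U^C\xrightarrow{\ \sim\ }W/F\xrightarrow{\ \sim\ }\mathcal A.$$
It sends each word to its chord diagram, so its inverse is as stated in the theorem.

### Step 4. The Hopf structure

The product of $U^C$ concatenates words, and a concatenation closes up to a connected sum. Since words span $U^C$, the map $\Phi$ is an algebra isomorphism.

In index notation, the coproduct is
$$\Delta(p_1\cdots p_n)=\sum p_I\otimes p_J.\tag{7}$$
Here $p_I$ is the string of the terms $p_i$ with $i\in I$, in their original order. The sum is over the ordered decompositions $\{1,\dots,n\}=I\sqcup J$ for which $p_I$ and $p_J$ have no common letter. This defines a map $E\to E\otimes E$. We check that it descends to $U^C$.

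Apply $\Delta$ to an element (K). The summands that put $p$ and $q$ on different sides cancel between $\xi\,p\,q\,\eta$ and $\xi\,q\,p\,\eta$. The others group into tensors with an element (K) as one factor. So $\Delta$ descends to $E/(\mathrm K)\cong W$.

Next apply $\Delta$ to an element (4). The summands that put $a$ and $b$ on different sides cancel. The others group into tensors with an element (4) as one factor. So $\Delta$ descends to $W/F\cong U^C$.

On a word, (7) distributes the chords between two diagrams in all possible ways. This is the coproduct of $\mathcal A$. Both counits are the projection to degree zero. Hence $\Phi$ is an isomorphism of connected graded bialgebras. Such bialgebras have unique antipodes, so $\Phi$ is an isomorphism of Hopf algebras. ∎

## 4. Agreement with the definitions of Hinich and Vaintrob

The definitions in [HV] are phrased for general operads. We check that for the Lie operad, over a field of characteristic zero, they are the ones used above.

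We use one standard fact. The space $\mathtt{LIE}(n+1)$ of multilinear Lie polynomials in $x_1,\dots,x_n,y$ has the basis
$$[x_{i_1},[x_{i_2},\dots,[x_{i_n},y]\dots]],$$
indexed by the permutations $(i_1,\dots,i_n)$.

**The PROP.** In [HV, 3.1.6], invariance is imposed for every $f\in\mathtt{LIE}(n+1)$, in the form
$$a\;f(a,x_1,\dots,x_n)=(f\tau)(x_1,\dots,x_n,a)\;a,$$
where $\tau$ is the cyclic rotation. For $f=\lambda$ this is (1). By linearity and antisymmetry, it suffices to consider $f=[\dots[[y,x_{i_1}],x_{i_2}],\dots,x_{i_n}]$. The relation then reads
$$a\;[\dots[[a,x_{i_1}],x_{i_2}],\dots,x_{i_n}]=[x_{i_1},[x_{i_2},\dots,[x_{i_n},a]\dots]]\;a.$$
It follows by applying (1) to $x_{i_1},\dots,x_{i_n}$ in turn. So the two PROPs coincide.

**The enveloping algebra.** In [HV, 5.1.3], $U^C$ is a quotient of
$$\bigoplus_n\mathtt{LIE}(n+1)\otimes_{\Sigma_n}\mathcal P(0,n).$$
The basis above identifies this module with $\bigoplus_n\mathcal P(0,n)$. The relations of [HV] say that Lie monomials $t_1,\dots,t_n$ may be composed into either tensor factor with the same result. Since $\operatorname{ad}$ takes brackets to commutators, they equate $(t_1\otimes\dots\otimes t_n)\circ f$ with the signed sum of permutations of $f$ given by the commutator expansion of $t_1\cdots t_n$. The relations with a single bracket are those of (2). The others follow from these by removing outermost brackets one at a time.

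**The coproduct.** In [HV, §5.3], the outputs are distributed into two sets $I,J$ in all possible ways. A product of connected factors is then split if no factor meets both $I$ and $J$, and is sent to zero otherwise. For a word, the connected factors are the copies of $c$, so this rule is (7). Words span $U^C$, so the two coproducts agree.

**The isomorphism.** The map of [HV, Theorem 7.1.1] also sends each word to its chord diagram. It therefore equals $\Phi$.
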